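\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bmu}{{\boldsymbol \mu}}
\newcommand{\zv}{{\bf 0}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dto}{\stackrel{d}{\to}}

\title[High moments and asymptotic normality]{High moments and multivariate asymptotic normality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hitczenko and Wormald proved that random vectors whose high moments, standard or factorial, have a suitable asymptotic form satisfy a central limit theorem, even when the normalizing matrices are nearly singular. We obtain both of their theorems from one short truncation argument. The argument also shows that their boundedness hypothesis on the marginal factorial moments can be deleted.
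\end{abstract}

\maketitle

\section{Introduction}

Gao and Wormald \cite{GW} found that a central limit theorem can be read off from the leading asymptotics of moments of growing order. In the factorial version of their result, $X_n$ is a non-negative counting variable, $\mu_n\to\infty$, $\sigma_n=o(\mu_n)$ and $\mu_n=o(\sigma_n^3)$. If
\[
\E[X_n]_k\sim\mu_n^k\exp\Big(\frac{k^2(\sigma_n^2-\mu_n)}{2\mu_n^2}\Big)
\]
uniformly as $k\sigma_n/\mu_n$ ranges over a fixed positive interval, then $(X_n-\mu_n)/\sigma_n$ has a standard normal limit. For some recent uses of this criterion see \cite{DHW,JT}.

Two extensions to random vectors were found independently. Berzunza Ojeda, Holmgren and Janson \cite[Theorem~A.1]{BHJ} scale each coordinate separately and obtain a normal limit which may be degenerate. Hitczenko and Wormald \cite[Theorems~1 and~3]{HW} normalize by a general matrix, and so can resolve the fluctuations of nearly dependent coordinates. Both papers adapt the proof in \cite{GW}. In \cite{HW}, standard moments are treated by taking logarithms of the variables, interpolating between integer exponents with H\"older's inequality, and linearizing the logarithms at the end. Factorial moments are then compared with standard ones by means of a telescoping product, a sum over subsets of the coordinates, and an estimate in four cases. This comparison calls for an extra hypothesis on the moments of all subvectors.

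We prove the two theorems of \cite{HW} together, without interpolation and without comparing the two kinds of moments. The idea is to truncate at the outset to a box slightly wider than the expected fluctuations. Inside the box, a normalized power or falling factorial is asymptotically the exponential of a linear function. Outside it, the same quantity is multiplied by a large factor when one exponent is moved in the appropriate direction. The moment with the moved exponent is bounded by hypothesis, so the outside is negligible.

Viewing normalized high moments as values of a moment generating function is the idea of \cite{GW}. Our normalization is the one used in \cite{HW}, where one of the four cases also controls a tail by raising the order of a moment. Our last step is the classical exponential change of measure. It proves a case of the known continuity theorem for moment generating functions on sets not containing the origin \cite{MRS,Y}. Apart from textbook facts on weak convergence, we quote only Curtiss's theorem \cite{C}, extended to vectors by the Cram\'er--Wold device: \emph{if $\E e^{\bv'\bY_n}\to\E e^{\bv'\bY}<\infty$ for all $\bv$ in a neighborhood of $\zv$, then $\bY_n\dto\bY$.}

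The dimension $r$ is fixed, limits are taken as $n\to\infty$, and the index $n$ is suppressed from now on. Bold letters are column vectors, a prime denotes transpose, $|\cdot|$ is the Euclidean norm, and $\be_i$ is the $i$th unit vector. Quotients of vectors are taken coordinatewise. We write $[x]_k=x(x-1)\cdots(x-k+1)$, $\bx^\bk=\prod_i x_i^{k_i}$ and $[\bx]_\bk=\prod_i[x_i]_{k_i}$. The range of exponents in \cite{HW} can include negative integers. To allow for this we use the usual extension $[x]_{-m}=1/((x+1)\cdots(x+m))$, and we take an assumption on $\E\bX^\bk$ with $k_i<0$ to include that $X_i>0$ almost surely. These conventions play no role if all exponents in the range are non-negative.

Section~\ref{s:standard} contains the main argument and the theorem on standard moments. The factorial theorem follows in Section~\ref{s:factorial}, and Section~\ref{s:example} shows that deleting the extra hypothesis strictly widens its scope.

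\section{Standard moments}\label{s:standard}

For each $n$, let $\bX=(X_i)$ be a random vector with non-negative coordinates, $\bmu=(\mu_i)$ a vector of positive numbers, and $\Sigma$ a symmetric positive definite matrix, with principal square root $\Sigma^{1/2}$. Fix a box $B=[c_1,c_2]^r$ with $c_1<c_2$. Put
\[
\bZ=\Sigma^{-1/2}(\bX-\bmu),\qquad T(\bk)=\Sigma^{1/2}(\bk/\bmu),\qquad
D=\{\bk\in\mathbb Z^r:T(\bk)\in B\},
\]
so that $D$ consists of the integer points of $\diag(\bmu)\Sigma^{-1/2}B$, and let
\[
p_i=\max_j|(\Sigma^{-1/2})_{ij}|,\qquad q_i=\max_j|(\Sigma^{1/2})_{ij}|.
\]
The identities $(\Sigma^{1/2}\Sigma^{-1/2})_{ii}=1$ and $\bk/\bmu=\Sigma^{-1/2}T(\bk)$ give, respectively,
\begin{equation}\label{basic}
1\le rp_iq_i,\qquad\text{and}\qquad k_i=O(p_i\mu_i)\ \text{ uniformly for }\bk\in D.
\end{equation}

\begin{theorem}\label{t:standard}
Suppose that $p_iq_i^2=o(\mu_i)$ for every $i$, and that
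\begin{equation}\label{standard}
\E\bX^\bk\sim\bmu^\bk\exp\Big(\tfrac12(\bk/\bmu)'\,\Sigma\,(\bk/\bmu)\Big)
\end{equation}
uniformly for $\bk\in D$. Then $\bZ\dto N(\zv,{\bf I})$.
\end{theorem}

This is \cite[Theorem~1]{HW}, without the assumptions $\bmu=\E\bX$ and $q_i=o(\mu_i)$ made there. We prove it in a form that covers falling factorials as well. Fix $\theta\in\{0,1\}$ and let
\[
W(\bk)=\begin{cases}\bX^\bk/\bmu^\bk&\text{if }\theta=0,\\[2pt]
[\bX]_\bk/[\bmu]_\bk&\text{if }\theta=1,\end{cases}
\]
where in the second case the $X_i$ are required to be integer valued. Since the exponent in \eqref{standard} is $\frac12|T(\bk)|^2$, Theorem~\ref{t:standard} is the case $\theta=0$ of the following lemma.

\begin{lemma}\label{l:main}
Suppose that
\[
\eps:=\max_i\big(p_iq_i^2/\mu_i+\theta p_i^2q_i\big)\to0,
\]
and that $\E W(\bk)\sim e^{|T(\bk)|^2/2}$ uniformly for $\bk\in D$. Then $\bZ\dto N(\zv,{\bf I})$.
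\end{lemma}

\begin{proof}
We assume throughout that $n$ is large. By \eqref{basic},
\begin{equation}\label{small}
q_i/\mu_i\le r\eps,\qquad \theta p_i\le r\eps,\qquad
\theta k_i=o(\mu_i)\ \text{ uniformly for }\bk\in D.
\end{equation}
In particular $W(\bk)\ge0$ for $\bk\in D$. Whenever $\bk$ and $\bk+\be_i$ are in $D$, we have
\begin{equation}\label{ratio}
W(\bk+\be_i)=\rho_i(k_i)W(\bk),\qquad\text{where }\ 
\rho_i(j)=\frac{X_i-\theta j}{\mu_i-\theta j}=1+\frac{X_i-\mu_i}{\mu_i-\theta j}.
\end{equation}
Set $\omega=\eps^{-1/3}\to\infty$, and let $A$ be the event that $|X_i-\mu_i|\le\omega q_i$ for all $i$. We first show that
\begin{equation}\label{mgf}
\E\, e^{\bt'\bZ}1_A\to e^{|\bt|^2/2}\qquad\text{for each fixed $\bt$ in the interior of $B$.}
\end{equation}
Given $\bt$, define $\bk$ by rounding down each coordinate of $\diag(\bmu)\Sigma^{-1/2}\bt$. Changing $k_i$ by a real amount $y$ changes each coordinate of $T(\bk)$ by at most $|y|q_i/\mu_i$. Hence $T(\bk)\to\bt$, by \eqref{small}. For the same reason, if $\delta>0$ is a small enough constant and $h_i=\lfloor\delta\mu_i/q_i\rfloor$, then
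\begin{equation}\label{room}
\bk+m\be_i\in D\qquad\text{for all $i$ and all integers $m$ with }|m|\le h_i.
\end{equation}

\smallskip\noindent\emph{On the event $A$.}
Here $|X_i-\mu_i|/\mu_i\le r\omega\eps\to0$. For $|j|\le|k_i|$ we also have $\theta j/\mu_i=O(\theta p_i)=o(1)$, and so
\[
\log\rho_i(j)=\frac{X_i-\mu_i}{\mu_i}
+O\Big(\frac{\omega^2q_i^2}{\mu_i^2}+\frac{\theta\omega p_iq_i}{\mu_i}\Big).
\]
The $i$th coordinate contributes to $\log W(\bk)$ a sum of $|k_i|=O(p_i\mu_i)$ such terms, taken with the sign of $k_i$. Thus, uniformly on $A$,
\begin{equation}\label{inside}
\log W(\bk)=(\bk/\bmu)'(\bX-\bmu)+O(\omega^2\eps)=\bt'\bZ+o(1).
\end{equation}
The last step uses $\omega^2\eps\to0$ and the fact that the rounding in $\bk$ contributes at most $\sum_i\omega q_i/\mu_i=O(\omega\eps)$.

\smallskip\noindent\emph{Off the event $A$.}
Let $\eta_i=\omega q_i/(2\mu_i)$, and consider the steps \eqref{ratio} along the segment \eqref{room}. By \eqref{small}, they all have $0<\mu_i-\theta j\le2\mu_i$. So if $X_i-\mu_i>\omega q_i$, every factor $\rho_i(j)$ is at least $1+\eta_i$. If $X_i-\mu_i<-\omega q_i$, every factor is at most $1-\eta_i\le(1+\eta_i)^{-1}$. Take $h_i$ steps up in the first case, and $h_i$ steps down in the second. As $W\ge0$, in either case
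\[
W(\bk+h_i\be_i)+W(\bk-h_i\be_i)\ge(1+\eta_i)^{h_i}W(\bk)\ge h_i\eta_iW(\bk).
\]
Now $h_i\eta_i\sim\delta\omega/2\to\infty$, while $\E W$ is bounded on $D$ by hypothesis. Therefore
\begin{equation}\label{outside}
\E\,W(\bk)1_{A^c}\le\sum_{i=1}^r\frac{\E W(\bk+h_i\be_i)+\E W(\bk-h_i\be_i)}{h_i\eta_i}\to0.
\end{equation}
Since $\E W(\bk)\to e^{|\bt|^2/2}$, the estimates \eqref{inside} and \eqref{outside} prove \eqref{mgf}.

\smallskip\noindent\emph{Change of measure.}
Fix $\bu$ in the interior of $B$, and let $\bG$ have distribution $N(\zv,{\bf I})$. Write $\widetilde\E$ for expectation under the probability measure with density $e^{\bu'\bZ}1_A/a$, where $a=\E e^{\bu'\bZ}1_A\to e^{|\bu|^2/2}$. By \eqref{mgf}, $\widetilde\E e^{\bv'\bZ}\to e^{\bv'\bu+|\bv|^2/2}$ for all $\bv$ near $\zv$. So under this measure $\bZ\dto\bG+\bu$, by Curtiss's theorem.

Let $f:\mathbb R^r\to[0,1]$ be continuous. Fatou's lemma for convergence in distribution, applied to the non-negative continuous function $f(\bx)e^{-\bu'\bx}$, gives
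\begin{align*}
\liminf\E f(\bZ)&\ge\liminf\, a\,\widetilde\E\big(f(\bZ)e^{-\bu'\bZ}\big)\\
&\ge e^{|\bu|^2/2}\,\E\big(f(\bG+\bu)e^{-\bu'(\bG+\bu)}\big)=\E f(\bG).
\end{align*}
The same inequality for $1-f$ shows that $\E f(\bZ)\to\E f(\bG)$, as required.
\end{proof}

\section{Factorial moments}\label{s:factorial}

We keep the notation of Section~\ref{s:standard}.

\begin{theorem}\label{t:factorial}
Let the $X_i$ be non-negative and integer valued. Suppose that $p_iq_i^2=o(\mu_i)$ and $p_i=o(\mu_i^{-1/3})$ for every $i$, and that
\begin{equation}\label{factorial}
\E[\bX]_\bk\sim\bmu^\bk\exp\Big(\tfrac12(\bk/\bmu)'\big(\Sigma-\diag(\bmu)\big)(\bk/\bmu)\Big)
\end{equation}
uniformly for $\bk\in D$. Then $\bZ\dto N(\zv,{\bf I})$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l:main} with $\theta=1$. We have $\eps\to0$, because
\[
(p_i^2q_i)^2=(p_iq_i^2/\mu_i)(p_i^3\mu_i)\to0.
\]
By \eqref{basic} it follows that $p_i\le rp_i^2q_i\to0$ and that $k_i=o(\mu_i)$ on $D$. Summing the expansion $\log(1-j/\mu_i)=-j/\mu_i+O(j^2/\mu_i^2)$ over $j$ gives, for either sign of $k_i$,
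\[
\log\frac{[\mu_i]_{k_i}}{\mu_i^{k_i}}
=-\frac{k_i^2}{2\mu_i}+O\Big(\frac{|k_i|}{\mu_i}+\frac{|k_i|^3}{\mu_i^2}\Big)
=-\frac{k_i^2}{2\mu_i}+O(p_i+p_i^3\mu_i).
\]
The error term tends to $0$, so \eqref{factorial} says that $\E W(\bk)\sim e^{|T(\bk)|^2/2}$ uniformly for $\bk\in D$. The lemma now applies.
\end{proof}

Theorem~\ref{t:factorial} contains \cite[Theorem~3]{HW}. That result assumes in addition that $\mu_i=\E X_i\to\infty$, that $q_i=o(\mu_i)$, and that
\begin{equation}\label{marginal}
\E\prod_{i\in R}[X_i]_{k_i}=O(1)\prod_{i\in R}[\mu_i]_{k_i}
\end{equation}
for every $R\subseteq\{1,\dots,r\}$ and all exponents in the corresponding projection of the range. We had no need of \eqref{marginal}, since \eqref{outside} involves only joint moments with exponents in $D$.

\section{An example}\label{s:example}

Condition \eqref{marginal} does not follow from the other hypotheses. To see this, take $r=2$. With probability $1-n^{-3}$ let $\bX$ be a pair of independent Poisson variables of mean $n$, and otherwise let $\bX=(n^3,1)'$. Put $\bmu=\E\bX$, $\Sigma=\diag(\bmu)$ and $B=[1,2]^2$. Then $\mu_i=n+O(1)$ and $q_i=1/p_i=\sqrt{\mu_i}$, and $D$ is given by $\sqrt{\mu_i}\le k_i\le2\sqrt{\mu_i}$. Since $[1]_{k_2}=0$ for $k_2\ge2$, we have
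\[
\E[\bX]_\bk=(1-n^{-3})\,n^{k_1+k_2}\sim\bmu^\bk
\]
uniformly on $D$, and all the hypotheses of Theorem~\ref{t:factorial} hold. However, for $k_1=k_2=m=\lfloor\frac32\sqrt n\rfloor$,
\[
\frac{\E[X_1]_m}{[\mu_1]_m}\ge n^{-3}\Big(\frac{n^3}{\mu_1}\Big)^m\to\infty,
\qquad
\frac{\E\bX^\bk}{\bmu^\bk}\ge n^{-3}\Big(\frac{n^3}{\mu_1\mu_2}\Big)^m\to\infty.
\]
Thus both \eqref{marginal} and \eqref{standard} fail. In particular, Theorem~\ref{t:factorial} as stated cannot be proved by deducing \eqref{standard} from \eqref{factorial}.

\end{document}
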